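\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\WF}{WF}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
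\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Self-adjointness problem for quantum fields]{Escape functions for Wick squares and applications to the self-adjointness problem for quantum fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Wightman axioms do not imply that smeared hermitian fields have self-adjoint extensions. In every dimension $d\geq 2$, we give a hermitian scalar Wightman field and a real test function of compact support for which the deficiency indices are unequal. The same happens for the Wick square of the second time derivative of the ordinary free field in four dimensions. The number of derivatives is optimal: quadratic Wick polynomials with at most three derivatives, including the stress-energy tensor, are essentially self-adjoint in every quasi-free Hadamard representation on every globally hyperbolic spacetime. The counterexamples adapt the microlocal approach to the limit circle problem for repulsive Schr\"odinger operators.
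\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the quadratic Wick polynomial
\begin{align}\label{TQ}
T_Q=\frac12\int_M\wick{\phi(x)(Q\phi)(x)}\,dx
\end{align}
on a globally hyperbolic spacetime $M$ of dimension $d\geq 2$. Here $Q$ is a formally symmetric differential operator with real, smooth, compactly supported coefficients. When $Q$ is multiplication by $f$, we write $T_f$. The field
\begin{align*}
\phi(g)=a^*(Kg)+a(K\bar g),\quad g\in C_c^\infty(M),
\end{align*}
acts in the symmetric Fock space $\cF$ over a Hilbert space $\cH$, where $K:C_c^\infty(M)\to\cH$ is a continuous complex linear map with dense range. We regard $T_Q$ as a symmetric operator on the Wightman domain
\begin{align*}
\cD=\operatorname{span}\{\phi(g_1)\cdots\phi(g_n)\Omega\mid n\geq 0,\ g_j\in C_c^\infty(M)\},
\end{align*}
where $\Omega$ is the Fock vacuum. Its definition is recalled in subsection \ref{subwick}. We set $\Lambda=K^*K$, so that the kernel of $\Lambda$ is the two-point function. We work under one of the following two assumptions.

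\begin{ass}[Generalized free field]\label{assa}
$M=\R^d$ is Minkowski space, with points $x=(t,y)$ and momenta $p=(\w,k)$. For some $m>0$ and $0<\nu<1$, put
\begin{align*}
\Gamma=\{\w>(|k|^2+m^2)^{1/2}\},\quad \sigma(p)=1_\Gamma(p)\,(\w^2-|k|^2-m^2)^{\nu/2}.
\end{align*}
Then $\cH=\{u\in L^2(\R^d)\mid \hat u=0\text{ outside }\Gamma\}$, and $K$ is the Fourier multiplier $\sigma$. Thus $\phi$ has the K\"all\'en--Lehmann weight $(s-m^2)_+^\nu\,ds$, up to a constant factor.
\end{ass}

\begin{ass}[Klein--Gordon field in a quasi-free Hadamard state]\label{assb}
Let $P=\Box+V$ with $V\in C^\infty(M,\R)$. Let $E_+$ and $E_-$ be its retarded and advanced Green operators, and let $E=E_+-E_-$. Then
\begin{align*}
KP=0,\quad \Lambda-\bar\Lambda=\pm iE,\quad \WF'(\Lambda)\subset\cN\times\cN .
\end{align*}
Here $\bar\Lambda g=\overline{\Lambda\bar g}$, and $\cN$ is the set of nonzero null covectors of one time orientation. The sign and the orientation are conventions and play no role.
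\end{ass}

The last condition is the microlocal form of the Hadamard condition \cite{Rad}. The state need not be pure.

According to the Wightman axioms \cite{SW}, a hermitian field $A$ smeared with a real test function $f$ is a symmetric operator. To regard $A(f)$ as an observable with spectral projections, one needs a self-adjoint extension, and preferably a unique one. Whether the axioms provide it is a question from the beginning of the subject; see \cite{BZ}, \cite{DSW} and \cite{BY}. Essential self-adjointness is known under additional hypotheses, such as analyticity of the vacuum \cite{BZ} or a linear energy bound \cite{DF}. For a scalar field and an even test function, the PCT conjugation gives self-adjoint extensions. In the negative direction, failure of essential self-adjointness was studied for the third Wick power by Rabsztyn \cite{Rab}. However, odd Wick powers anticommute with the parity of the particle number, so their deficiency indices are equal. To our knowledge, no Wightman field was known for which $A(f)$ has no self-adjoint extension.

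The question has also remained open within the class \eqref{TQ}. Wick squares in Minkowski space are treated in \cite{LS} and \cite{Ba}. Sanders \cite{Sa} asked whether $T_Q$ is essentially self-adjoint under Assumption \ref{assb}. For a class of test functions, he proved this when no derivatives occur, and he reduced the case with derivatives to a one-particle problem. That problem, which includes the stress-energy tensor, was left open. Related work includes \cite{FFR} on the fast growth of moments of time-averaged quadratic operators and \cite{FSBL} on deficiency indices of bosonic operators in block Jacobi form.

We answer both questions. The idea comes from Taira's work \cite{T1} on $-\Delta-\jap{x}^{2\alpha}$ with $\alpha>1$, whose classical trajectories reach infinity in finite time. There an escape function yields an inverse of the operator without any self-adjointness. This inverse then corrects an explicit approximate solution, concentrated at a radial set in the sense of \cite{Me}, to an eigenfunction with a complex eigenvalue. It was later shown in \cite{T2} and \cite{CL} that simple zeros of the leading coefficient destroy essential self-adjointness of operators on the circle.

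In our setting it is the momentum that escapes. Under Assumption \ref{assa}, the one-particle part of $T_f$ has the symbol $f(x)\sigma(p)^2$. If $f$ vanishes on $\{t=0\}$, the Hamilton flow on $\{t=0,\ k=0\}$ is
\begin{align*}
\dot\w=\pa_tf(0,y)\,(\w^2-m^2)^\nu .
\end{align*}
For $\pa_tf(0,y)>0$, it blows up in finite positive time exactly when $\nu>1/2$. In \cite{T1}, time reversal forces incoming and outgoing trajectories to appear in pairs. Here we can choose $f$ so that only the outgoing ones matter.

We write $n_\pm(S)=\dim\Ker(S^*\mp i)$ for the deficiency indices of $S$, and we set
\begin{align*}
\beta(t)=\exp\Big(-\frac{t^2}{1-t^2}\Big)\ \text{ for }|t|<1,\qquad \beta(t)=0\ \text{ for }|t|\geq1 .
\end{align*}

\begin{thm}\label{thm1}
Suppose Assumption \ref{assa}.
\begin{itemize}
\item[$(i)$] If $\nu\leq 1/2$, then $T_f$ is essentially self-adjoint for every $f\in C_c^\infty(\R^d,\R)$.
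\item[$(ii)$] Let $\nu>1/2$ and $f(t,y)=t\beta(t)\zeta(y)$, where $0\leq\zeta\in C_c^\infty(\R^{d-1})$ and $\zeta\not\equiv0$. Then $n_+(T_f)=0$ and $n_-(T_f)=\infty$.
\end{itemize}
\end{thm}

\begin{rem}
In case $(ii)$ the closure of $T_f$ is maximal symmetric. Hence every symmetric extension of $T_f$ has the same closure, and enlarging the domain $\cD$ does not help.
\end{rem}

The obstruction survives when we discard $\phi$ and keep only the theory generated by its Wick square.

\begin{cor}\label{cor1}
For every $d\geq2$, there are a Wightman theory of one hermitian scalar field $A$ on $\R^d$, with a unique cyclic vacuum and a mass gap, and $f\in C_c^\infty(\R^d,\R)$, such that $A(f)$ has no self-adjoint extension in the Hilbert space of the theory.
\end{cor}

If tensor fields are allowed, the ordinary free field already gives an example. The next theorem concerns a component of $\wick{\pa_\kappa\pa_\lambda\phi\,\pa_\mu\pa_\rho\phi}$.

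\begin{thm}\label{thm2}
Let $\phi$ be the free scalar field of mass $m\geq0$ on $\R^{1+3}$ in the vacuum representation, and let $f(t,y)=-\beta'(t)\beta(|y|-3)$. Then
\begin{align*}
T=\frac12\int f(x)\,\wick{(\pa_t^2\phi)^2}(x)\,dx
\end{align*}
satisfies $n_+(T)=0$ and $n_-(T)=\infty$. In particular, $T$ has no self-adjoint extension in $\cF$.
\end{thm}

This operator contains four derivatives in total. With fewer derivatives there is no obstruction, whatever the spacetime, the state and the test function are.

\begin{thm}\label{thm3}
Suppose Assumption \ref{assb}. If $Q$ has order at most two, then $T_Q$ is essentially self-adjoint on $\cD$.
\end{thm}

After integration by parts, a quadratic Wick polynomial with real test tensors and at most $j$ derivatives in each term has the form \eqref{TQ} with $Q$ of order at most $j$. A real formally symmetric differential operator has even order. Moreover, the locally covariant stress-energy tensor differs from the normal ordered one by a real smooth tensor times the identity. We therefore obtain the following.

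\begin{cor}\label{cor2}
Under Assumption \ref{assb}, every quadratic Wick polynomial with at most three derivatives, smeared with real smooth tensors of compact support, is essentially self-adjoint on $\cD$. In particular, this holds for the renormalized stress-energy tensor. Three cannot be replaced by four.
\end{cor}

\begin{rem}
We do not determine the deficiency indices of the higher Wick powers of the ordinary free field. Our examples are local relative to $\phi$, and they do not address the question in \cite{DSW} and \cite{BY} of whether every Wightman field is associated with a local net.
\end{rem}

The following conventions are used throughout. Inner products $(\cdot,\cdot)$ are linear in the second entry. We also write $(g,w)=\int\bar gw\,dx$ for distributional pairings, and the distribution $K^*u$ is defined by $(g,K^*u)=(Kg,u)$. The closure of an operator $S$ is $S^{\mathrm{cl}}$. The Fourier transform is $\hat g(\w,k)=(2\pi)^{-d/2}\int e^{i(\w t-k\cdot y)}g\,dx$, so that $i\pa_t$ becomes multiplication by $\w$. A Fourier multiplier is denoted by its symbol. We put $\jap{\tau}=(1+\tau^2)^{1/2}$, and we fix $\chi\in C_c^\infty((-2,2),[0,1])$ with $\chi=1$ on $[-1,1]$.

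\section{Preliminary}

\subsection{Boundary forms and cores}

For a densely defined symmetric operator $S$, set
\begin{align*}
\fb_S(u)=\Im(u,S^*u),\quad u\in D(S^*).
\end{align*}

\begin{lem}\label{form}
The form $\fb_S$ vanishes on $D(S^{\mathrm{cl}})$, and $n_\pm(S)$ is the supremum of the dimensions of the subspaces on which $\pm\fb_S$ is positive definite. In particular, $n_+(S)=0$ if and only if $\fb_S\leq0$, and bounded symmetric perturbations do not change $n_\pm(S)$.
\end{lem}

\begin{proof}
By von Neumann's decomposition \cite[Section X.1]{RS}, we can write $u=u_0+u_++u_-$ uniquely with $u_0\in D(S^{\mathrm{cl}})$ and $u_\pm\in\Ker(S^*\mp i)$. Then $\fb_S(u)=\|u_+\|^2-\|u_-\|^2$. Hence $u\mapsto u_\pm$ is injective on any subspace on which $\pm\fb_S$ is positive definite, and $\Ker(S^*\mp i)$ is such a subspace.
\end{proof}

\begin{lem}[{\cite[Lemma 2.1]{Ch}}]\label{core}
Let $S$ be self-adjoint. A dense subspace which is contained in $D(S)$ and is invariant under $S$ and all $e^{isS}$, $s\in\R$, is a core for every power of $S$.
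\end{lem}

\subsection{Wick squares}\label{subwick}

Under either assumption, $\Lambda$ maps $C_c^\infty(M)$ into $C^\infty(M)$. Hence
\begin{align*}
h=KQK^*,\quad D(h)=\Ran K,
\end{align*}
is a symmetric operator in $\cH$. There is also a symmetric tensor $\kappa\in\cH\otimes\cH$ such that
\begin{align*}
(Kg_1\otimes Kg_2,\kappa)=\int_M\overline{\Lambda g_1}\;Q\,\overline{\Lambda g_2}\,dx .
\end{align*}
Under Assumption \ref{assb}, this is the existence of the vector $T_Q\Omega$; see \cite{BFK} and \cite{Sa}. Under Assumption \ref{assa} with $Q=f$, the Fourier transform of $\kappa$ is a constant multiple of $\sigma(p)\sigma(p')\hat f(p+p')$. It is square integrable because $|p|+|p'|\leq2|p+p'|$ on $\Gamma\times\Gamma$. Derivatives only add polynomial factors.

For an $n$-particle vector $\Psi_n$, put $Z\Psi_n=\frac12\sqrt{(n+1)(n+2)}\operatorname{Sym}(\kappa\otimes\Psi_n)$. The space $\cD$ is the algebraic symmetric Fock space over $\Ran K$, and \eqref{TQ} means
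\begin{align}\label{Tdef}
T_Q=\mathrm{d}\Gamma(h)+Z+Z^*\quad\text{on }\cD,
\end{align}
where $\mathrm{d}\Gamma(h)$ is the second quantization of $h$.

The next proposition is a one-sided version of the reduction in \cite{Sa}, with no restriction on the test functions. It is proved in Appendix \ref{app}.

\begin{prop}\label{fock}
For each sign, $n_\pm(T_Q)\geq n_\pm(h)$, and $n_\pm(h)=0$ implies $n_\pm(T_Q)=0$.
\end{prop}

\section{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}

In this section we suppose Assumption \ref{assa}. Let $\cH^s$ be the space of $u\in H^s(\R^d)$ with $\hat u=0$ outside $\Gamma$. On $\Gamma$ we have $\w\geq m$, $\w\geq|k|$ and $\sigma\leq\w^\nu$. Hence $\|\w^su\|$ is an equivalent norm on $\cH^s$, and for $f\in\mathcal S(\R^d)$ the operator
\begin{align*}
h_f=\sigma f\sigma:\cH^s\to\cH^{s-2\nu}
\end{align*}
is bounded. Since $\sigma>0$ on $\Gamma$, the space $\Ran K$ is dense in every $\cH^s$. For real $f\in C_c^\infty(\R^d)$, the operator $h$ is the restriction of $h_f$ to $\Ran K$, and it follows that
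\begin{align*}
\cH^2\subset D(h^{\mathrm{cl}}),\quad D(h^*)=\{u\in\cH\mid h_fu\in\cH\},\quad h^*u=h_fu .
\end{align*}

\subsection{Estimates with an escape function}

We use the bounded escape function $-Y_\e$, where
\begin{align*}
Y_\e=1_\Gamma\,(1+\e\w)^{-1},\quad 0<\e\leq1 .
\end{align*}
Note that $\|\sigma Y_\e\|\leq\e^{-\nu}$, and that $Y_\e\to I$ strongly on $\cH$ as $\e\to0$.

\begin{lem}\label{flux}
Let $f\in C_c^\infty(\R^d,\R)$ and $u\in D(h^*)$. Then
\begin{align}
\|h_fY_\e u\|&\leq\|h^*u\|+C\e^{1-2\nu}\|u\|,\label{hY}\\
2\fb_h(u)&=-\lim_{\e\to0}\e\int\pa_tf\,|\sigma Y_\e u|^2dx.\label{fluxid}
\end{align}
\end{lem}

\begin{proof}
From $[\w,h_f]=ih_{\pa_tf}$ we get
\begin{align}\label{comm}
h_fY_\e u=Y_\e h_fu+i\e\,Y_\e\sigma(\pa_tf)\sigma Y_\e u .
\end{align}
This gives \eqref{hY}, and it shows that $v=Y_\e u$ belongs to $D(h^*)\cap\cH^1$.

We claim that $v\in D(h^{\mathrm{cl}})$. Indeed, $Y_\delta v\in\cH^2$, and \eqref{comm} applied to $v$ gives
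\begin{align*}
\|h_fY_\delta v-Y_\delta h_fv\|\leq C\delta^{1-\nu}\|\sigma v\|\to0\quad\text{as }\delta\to0 .
\end{align*}
So $Y_\delta v\to v$ in the graph norm, which proves the claim. Therefore $(u,h_fv)=(h^*u,v)$. Pairing \eqref{comm} with $u$, we obtain
\begin{align*}
2\Im(Y_\e u,h^*u)=-\e\int\pa_tf\,|\sigma Y_\e u|^2dx,
\end{align*}
and \eqref{fluxid} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} $(i)$]
If $\nu\leq1/2$, then
\begin{align*}
\e\|\sigma Y_\e u\|^2\leq C\int_\Gamma\frac{\e\w}{(1+\e\w)^2}|\hat u|^2dp\to0
\end{align*}
by dominated convergence. Thus $\fb_h=0$ by \eqref{fluxid}. Lemma \ref{form} and Proposition \ref{fock} give $n_\pm(T_f)=0$.
\end{proof}

For the rest of this section, $\nu$ and $f$ are as in Theorem \ref{thm1} $(ii)$. The function $\pa_tf$ is nonnegative only modulo a multiple of $f$. Such an error is usually removed by an elliptic estimate, but $\sigma$ is not a symbol. The following lemma replaces that estimate. It uses the monotonicity of $\sigma$ in $\w$.

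\begin{lem}\label{ell}
Let $\alpha\in C_c^\infty(\R,\R)$ and $v\in D(h^*)\cap\cH^1$. Then
\begin{align*}
\Big|\int\alpha(t)f\,|\sigma v|^2dx\Big|\leq C\|\alpha\|_{H^1(\R)}\|v\|\,\|h_fv\|,
\end{align*}
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Write $\alpha=\alpha_++\overline{\alpha_+}$ with $\alpha_+(t)=(2\pi)^{-1/2}\int_0^\infty e^{-i\tau t}\hat\alpha(\tau)d\tau$. For $\tau\geq0$ we have $\sigma(\w-\tau,k)\leq\sigma(\w,k)$. Hence $\alpha_+\sigma v=\sigma v_1$, where $v_1\in\cH$ is given on $\Gamma$ by
\begin{align*}
\hat v_1(\w,k)=(2\pi)^{-1/2}\int_0^\infty\hat\alpha(\tau)\frac{\sigma(\w-\tau,k)}{\sigma(\w,k)}\hat v(\w-\tau,k)\,d\tau .
\end{align*}
Minkowski's inequality gives $\|v_1\|\leq\|\hat\alpha\|_{L^1}\|v\|\leq C\|\alpha\|_{H^1}\|v\|$. By Plancherel's theorem, the integral in the statement equals $2\Re(\sigma v_1,f\sigma v)=2\Re(v_1,h_fv)$.
\end{proof}

\begin{prop}\label{inverse}
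We have $n_+(h)=0$. Consequently, $h^{\mathrm{cl}}-z:D(h^{\mathrm{cl}})\to\cH$ is invertible for $\Im z<0$.
\end{prop}

\begin{proof}
For $|t|<1$ and $0<\delta\leq1$, set
\begin{align*}
\alpha(t)=\frac{\beta'(t)}{\beta(t)}=-\frac{2t}{(1-t^2)^2},\quad \alpha_\delta(t)=\Big(1-\chi\Big(\frac{1-t^2}{\delta}\Big)\Big)\alpha(t),
\end{align*}
and extend both functions by zero. Then $\alpha_\delta\in C_c^\infty(\R)$, $\|\alpha_\delta\|_{H^1}\leq C\delta^{-3}$, and
\begin{align*}
\pa_tf=\beta\zeta+\alpha_\delta f+r_\delta,\quad r_\delta=(\alpha-\alpha_\delta)f .
\end{align*}
Since $\beta$ is flat at $\pm1$, we have $\sup|r_\delta|\leq C_N\delta^N$ for every $N$.

Let $u\in D(h^*)$. We drop the nonnegative term $\beta\zeta$, apply Lemma \ref{ell} to $v=Y_\e u$, and use \eqref{hY}. With constants depending on $u$, this gives
\begin{align*}
-\e\int\pa_tf\,|\sigma Y_\e u|^2dx\leq C\delta^{-3}\e^{2-2\nu}+C_N\delta^N\e^{1-2\nu}.
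\end{align*}
Take $\delta=\e^{(1-\nu)/3}$ and $N$ large. Since $\nu<1$, the right hand side tends to $0$ as $\e\to0$. Thus $\fb_h(u)\leq0$ by \eqref{fluxid}, and Lemma \ref{form} gives $n_+(h)=0$.
\end{proof}

\subsection{Construction of the eigenvectors, proof of Theorem \ref{thm1} $(ii)$}

Take $\theta\in C^\infty(\R,\R)$ with $\theta(\w)=0$ for $\w\leq m+2$ and $\theta(\w)=1$ for $\w\geq m+3$. For $\gamma\in\mathcal S(\R^{d-1})$ with $\supp\hat\gamma\subset\{|k|<1\}$, define $u_\gamma$ by
\begin{align*}
\hat u_\gamma(\w,k)=\frac{\theta(\w)\hat\gamma(k)}{\sigma(\w,k)}\quad\text{on }\Gamma,
\end{align*}
and by $\hat u_\gamma=0$ elsewhere. On the support of the numerator we have $\sigma\geq c\,\w^\nu$. Since $\nu>1/2$, it follows that $u_\gamma\in\cH$.

\begin{lem}\label{quasi}
We have $u_\gamma\in D(h^*)$ and $\fb_h(u_\gamma)=-\frac12\int\zeta|\gamma|^2dy$.
\end{lem}

\begin{proof}
Let $e\in\mathcal S'(\R)$ satisfy $\hat e=\theta$, and put $\psi=te$. Then $\hat\psi=-i\theta'$, so $\psi\in\mathcal S(\R)$. Since $\sigma u_\gamma=e\otimes\gamma$, we have
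\begin{align*}
f\sigma u_\gamma=(\beta\psi)\otimes(\zeta\gamma)\in C_c^\infty(\R^d).
\end{align*}
Hence $h_fu_\gamma\in\cH$ and $(u_\gamma,h_fu_\gamma)=(e,\beta\psi)\int\zeta|\gamma|^2dy$. Write $\beta=1+t\beta_1$, where $\beta_1$ is real, smooth and bounded with all its derivatives. Then $(e,\beta\psi)=(e,\psi)+(\psi,\beta_1\psi)$. The last term is real, and $(e,\psi)=-i\int\theta\theta'd\w=-i/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} $(ii)$]
Let $\Im z<0$. By Proposition \ref{inverse} and Lemma \ref{quasi},
\begin{align}\label{eigen}
u_\gamma-(h^{\mathrm{cl}}-z)^{-1}(h^*-z)u_\gamma\in\Ker(h^*-z).
\end{align}
If this vector vanishes, then $u_\gamma\in D(h^{\mathrm{cl}})$, so $\int\zeta|\gamma|^2dy=0$. Since $\gamma$ is real analytic, this forces $\gamma=0$. Thus \eqref{eigen} is an injective linear function of $\gamma$, and $n_-(h)=\infty$. The theorem now follows from Propositions \ref{inverse} and \ref{fock}.
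\end{proof}

\subsection{Proof of Corollary \ref{cor1}}

Let $A=\frac12\wick{\phi^2}$. Thus $A(g)$ is given by \eqref{Tdef} with $Q=g$ for real $g\in\mathcal S(\R^d)$, and by linearity for complex $g$. Set $\sH=\mathrm{d}\Gamma(\w)$ and $\cF^\infty=\bigcap_jD(\sH^j)$. The number operator is at most $\sH/m$, and $h_g$ is bounded from $\cH^2$ to $\cH$. Hence
\begin{align}\label{energy}
\|A(g)\Psi\|\leq C_g\|(1+\sH)^3\Psi\|,\quad\Psi\in\cF^\infty,
\end{align}
where $C_g$ is a Schwartz seminorm of $g$. By \eqref{energy} and covariance under time translations, $A(g)$ preserves $\cF^\infty$.

Let $\cD_A$ be the span of the vectors $A(g_1)\cdots A(g_n)\Omega$, $n\geq0$, and let $\cF_A$ be its closure. We use the classical fact that the Wick square of a generalized free field with a tempered weight satisfies the Wightman axioms on $(\cF_A,\cD_A,\Omega)$ and is local relative to that field; see \cite{Gr} and \cite{WG} for the constructions. The vacuum is unique, and $\sH\geq m$ on its orthogonal complement. Put $S=A(f)|_{\cD_A}$, an operator in $\cF_A$. We show that $n_+(S)=0$ and $n_-(S)\neq0$.

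The orthogonal projection $\Pi$ onto $\cF_A$ commutes with $\sH$. By Lemma \ref{core}, $\cD$ is a core for $\sH^3$, and $\cD_A$ is a core for its restriction to $\cF_A$. By \eqref{energy}, $T_f^{\mathrm{cl}}$ is therefore the closure of $A(f)|_{\cF^\infty}$, and $S^{\mathrm{cl}}$ is the closure of $A(f)|_{\Pi\cF^\infty}$. In particular $A(f)$ maps $\Pi\cF^\infty$ into $\cF_A$. Being symmetric, it commutes with $\Pi$ on $\cF^\infty$. Thus $S^{\mathrm{cl}}$ is an orthogonal summand of $T_f^{\mathrm{cl}}$, and $n_+(S)=0$.

Suppose that $n_-(S)=0$. Then $\Ker(T_f^*+i)$ is orthogonal to $\cF_A$, and hence to $\Omega$. We exclude this by locality, in the spirit of \cite{BZ}. Let $O$ be an open ball which is spacelike separated from $\supp f$, let $g\in C_c^\infty(O,\R)$, and let $\Phi\in\cD$. Then $T_f\phi(g)^n\Phi=\phi(g)^nT_f\Phi$ for all $n$. Both $\Phi$ and $T_f\Phi$ have finitely many particles, so they are entire vectors for $\phi(g)$. Summing the exponential series, we obtain
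\begin{align*}
e^{i\phi(g)}\Phi\in D(T_f^{\mathrm{cl}}),\quad T_f^{\mathrm{cl}}e^{i\phi(g)}\Phi=e^{i\phi(g)}T_f\Phi .
\end{align*}
Hence $e^{-i\phi(g)}$ preserves $\Ker(T_f^*+i)$. This space is therefore orthogonal to all the vectors $e^{i\phi(g)}\Omega$. They are total in $\cF$ by the Reeh--Schlieder theorem \cite{SW}, which says that the polynomials in $\phi$ smeared in $O$ generate a dense subspace from $\Omega$. So $n_-(T_f)=0$, contrary to Theorem \ref{thm1} $(ii)$. \qed

\section{Proof of Theorem \ref{thm2}}

For a field of fixed mass, multiplication by a function of $t$ leaves the mass shell, and Lemma \ref{ell} is not available. We use the rotation symmetry instead and reduce the problem to an ordinary differential operator.

\subsection{A third order operator on the line}

For real $F,G\in C_c^\infty(\R)$, set
\begin{align*}
\cM u=\Big(Fu''+\frac12F'u'\Big)'-Gu'-\frac12G'u,\qquad L=-i\cM\ \text{ on }C_c^\infty(\R).
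\end{align*}
With $\w=i\pa_s$, we have
\begin{align}\label{Lsym}
L=\frac12\w(\w F+F\w)\w+\frac12(\w G+G\w),
\end{align}
so $L$ is symmetric in $L^2(\R)$.

\begin{prop}\label{ode}
Suppose that $F$ and $G$ are supported in a finite nonempty union of disjoint compact intervals, each of which has the following properties.
\begin{itemize}
\item[$(a)$] $F$ has exactly one zero in the interior of the interval, and $F'>0$ there.
\item[$(b)$] $|F'|+|F''|+|G|\leq C|F|^{2/3}$ near the two endpoints.
\end{itemize}
Then $n_+(L)=0$ and $n_-(L)\geq1$.
\end{prop}

\begin{proof}
Fix one of the intervals $I$, and translate its interior zero to $s=0$. Let $u$ be real with $u,\cM u\in L^2(\R)$. Consider the distributions
\begin{align*}
q_1=Fu'-\frac12F'u,\quad q_2=Fu''+\frac12F'u'-Gu .
\end{align*}
They satisfy $q_2'=\cM u-\frac12G'u$ and $q_1'=q_2+(G-\frac12F'')u$. Hence both belong to $H^1_\loc(\R)$ and are continuous. On any open set where $u$ is smooth, the flux
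\begin{align}\label{jdef}
j=uq_2+\frac12Gu^2-\frac12F(u')^2
\end{align}
satisfies $j'=u\cM u$.

First we prove $n_+(L)=0$. The equation $L^*u=iu$ reads $\cM u=-u$, so we may assume that $u$ is real. Then $u$ vanishes outside the intervals, it is smooth where $F\neq0$, and $j'=-u^2$ there.

On both sides of $s=0$ we have $(|F|^{-1/2}u)'=|F|^{-1/2}q_1/F$. By l'H\^opital's rule,
\begin{align*}
\lim_{s\to\pm0}u(s)=\lim_{s\to\pm0}\frac{(|F|^{-1/2}u)'}{(|F|^{-1/2})'}=-\frac{2q_1(0)}{F'(0)} .
\end{align*}
Thus the first two terms of \eqref{jdef} are continuous at $0$. By $(a)$, the third term is nonnegative to the left of $0$ and nonpositive to the right. Hence
\begin{align}\label{jump}
j(+0)\leq j(-0).
\end{align}

Next we show that $j\to0$ at each endpoint $s_1$ of $I$. Put $\rho=|F|^{1/3}$. By $(b)$, the functions $\rho'$ and $\rho\rho''$ are bounded near $s_1$. In particular $\rho\leq C|s-s_1|$. Hence the variable $\xi$ defined by $d\xi=\pm ds/\rho$, with the appropriate sign, tends to $+\infty$ as $s\to s_1$. By $(b)$ again, the equation takes the form
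\begin{align*}
\pa_\xi^3u+c_2\pa_\xi^2u+c_1\pa_\xi u+c_0u=0
\end{align*}
with bounded coefficients. The interpolation inequality for intermediate derivatives then gives $\|u\|_{H^3(\xi,\xi+1)}\leq C\|u\|_{L^2(\xi,\xi+1)}$, uniformly for large $\xi$. Moreover, $\pa_\xi\log\rho=\pm\rho'$ is bounded. Therefore
\begin{align*}
|j|\leq C\rho\sum_{l=0}^2|\pa_\xi^lu|^2\leq C\int_\xi^{\xi+1}u^2\rho\,d\xi'\to0\quad\text{as }\xi\to\infty,
\end{align*}
because $\rho\,|d\xi|=|ds|$ and $u\in L^2(\R)$. Integrating $j'=-u^2$ and using \eqref{jump}, we find
\begin{align*}
\int_Iu^2ds=j(+0)-j(-0)\leq0 .
\end{align*}
This holds for each interval, so $u=0$.

Finally we prove $n_-(L)\geq1$. For $\gamma\notin\mathbb Z$, the homogeneous distribution $s_+^\gamma$ satisfies
\begin{align*}
\cM s_+^\gamma=F'(0)\gamma(\gamma-1)\Big(\gamma-\frac12\Big)s_+^{\gamma-2}+\varphi_\gamma(s)s_+^{\gamma-1}
\end{align*}
with a smooth function $\varphi_\gamma$. The first coefficient vanishes for $\gamma=1/2$ but not for $\gamma=3/2$. So there is $c\in\R$ for which the terms $s_+^{-1/2}$ in $\cM(s_+^{1/2}+cs_+^{3/2})$ cancel. For small $\delta>0$, the function $u=\chi(s/\delta)(s_+^{1/2}+cs_+^{3/2})$ then satisfies $\cM u\in L^2(\R)$. By \eqref{jdef},
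\begin{align*}
\fb_L(u)=-\int_0^\infty u\cM u\,ds=j(+0)=-\frac18F'(0)<0,
\end{align*}
and Lemma \ref{form} applies.
\end{proof}

\subsection{Reduction to partial waves}

In the setting of Theorem \ref{thm2}, we have $Q=\pa_t^2f\pa_t^2$, $\cH=L^2(\R^3)$, $\w=(|k|^2+m^2)^{1/2}$ and
\begin{align*}
K^*u(t,y)=(2\pi)^{-3/2}\int e^{-i\w t+ik\cdot y}u(k)\frac{dk}{\sqrt{2\w}} .
\end{align*}
The operator $K^*$ is continuous from $\cH$ to $L^2_\loc$ and from $D(\w^4)$ to $H^4_\loc$. Hence $KQK^*$ is bounded from $D(\w^4)$ to $\cH$. By Lemma \ref{core}, $\Ran K$ is a core for $\w^4$. So we may replace $\Ran K$ by any other core for $\w^4$ without changing $h^{\mathrm{cl}}$.

From now on, write $r=|y|$, $f=f(t,r)$ and $k=(\w^2-m^2)^{1/2}$. Expansion in spherical harmonics $\mathcal Y_{l\mu}$ identifies $\cH$ unitarily with $\bigoplus_{l,\mu}L^2((m,\infty),d\w)$, in such a way that
\begin{gather*}
-\pa_t^2K^*u=\sum_{l,\mu}\frac{\mathcal Y_{l\mu}(y/r)}{r}\int_m^\infty e^{-i\w t}J_l(r,\w)u_{l\mu}(\w)\,d\w,\\
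J_l(r,\w)=\w^2(\pi k)^{-1/2}\,kr\,\mathsf j_l(kr).
\end{gather*}
Here $\mathsf j_l$ is the spherical Bessel function. We write $\tilde f(\tau,r)=\int e^{i\tau t}f(t,r)dt$, and similarly for functions of one variable. Then $h^{\mathrm{cl}}=\bigoplus_{l,\mu}h_l^{\mathrm{cl}}$, where $h_l$ is defined on the functions in $L^2(m,\infty)$ of bounded support and has the kernel
\begin{align}\label{hl}
h_l(\w,\w')=\int_2^4\tilde f(\tau,r)J_l(r,\w)J_l(r,\w')\,dr,\quad\tau=\w-\w' .
\end{align}
We compare it with the kernel of \eqref{Lsym} in the Fourier representation, namely
\begin{align}\label{Lker}
L(\w,\w')=\frac1{2\pi}\big(\tilde F(\tau)\,\w\w'\eta+\tilde G(\tau)\,\eta\big),\quad\eta=\frac{\w+\w'}{2}.
\end{align}

\begin{lem}\label{kernel}
Fix $l$. There are $\alpha_1,\alpha_2\in C^\infty([2,4],\R)$ such that, with
\begin{align*}
F(s)&=\frac12\sum_\pm\int_2^4f(s\pm r,r)\,dr,\\
G(s)&=\frac12\sum_\pm\int_2^4\Big(\frac18\pa_t^2f\mp\alpha_1\pa_tf+(\alpha_1^2+2\alpha_2)f\Big)(s\pm r,r)\,dr,
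\end{align*}
we have $|h_l(\w,\w')-L(\w,\w')|\leq C_l\jap{\tau}^{-2}$ for all $\w,\w'>m$.
\end{lem}

\begin{proof}
We have $|J_l|\leq C\jap{\w}^{3/2}$ for $2\leq r\leq4$, and $\tilde f,\tilde F,\tilde G$ decrease rapidly in $\tau$. So both kernels are $O(\jap{\tau}^{-2})$ in the region $\eta\leq|\tau|+m+1$. We may therefore assume $\eta\geq|\tau|+m+1$. Then $\w,\w'\geq\max(\eta/2,m+1)$.

Recall that $z\,\mathsf j_l(z)=\Re(ce^{iz}p_l(i/z))$ for $z>0$, where $c=(-i)^{l+1}$ and $p_l$ is a real polynomial with $p_l(0)=1$. Hence
\begin{align*}
J_l=\pi^{-1/2}\w^{3/2}\Re(ce^{i\w r}\Theta),\quad \Theta(r,\w)=\Big(\frac{\w}{k}\Big)^{1/2}e^{i(k-\w)r}p_l\Big(\frac{i}{kr}\Big).
\end{align*}
For $\w\geq m+1$ and $2\leq r\leq4$, the function $\Theta$ is bounded with all its $r$-derivatives. For large $\w$ it is a convergent power series in $i/\w$ with real coefficients. We define the real functions $\alpha_1,\alpha_2$ by
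\begin{align*}
\Theta=1+i\alpha_1(r)\w^{-1}+\alpha_2(r)\w^{-2}+O(\w^{-3}).
\end{align*}
Writing $\Theta'=\Theta(r,\w')$, we have
\begin{align*}
J_l(r,\w)J_l(r,\w')=\frac{(\w\w')^{3/2}}{2\pi}\Re\big(e^{-i\tau r}\bar\Theta\Theta'+c^2e^{2i\eta r}\Theta\Theta'\big).
\end{align*}
After three integrations by parts in $r$, the second term contributes $O(\jap{\tau}^{-2})$ to \eqref{hl}. For the first term, we use $\w\w'=\eta^2-\tau^2/4$ and $1/\w'-1/\w=\tau/(\w\w')$ to obtain
\begin{align*}
(\w\w')^{3/2}\bar\Theta\Theta'=\w\w'\eta+\Big(-\frac{\tau^2}{8}+i\alpha_1\tau+\alpha_1^2+2\alpha_2\Big)\eta+O(\jap{\tau}^4).
\end{align*}
Now $e^{\mp i\tau r}\tilde f(\tau,r)$ is the transform of $s\mapsto f(s\pm r,r)$, and multiplication by $i\tau$ corresponds to $-\pa_s$. Inserting these expressions in \eqref{hl}, we get \eqref{Lker} up to $O(\jap{\tau}^{-2})$.
\end{proof}

\begin{lem}\label{check}
The functions $F$ and $G$ of Lemma \ref{kernel} satisfy the assumptions of Proposition \ref{ode} with the intervals $[-5,-1]$ and $[1,5]$.
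\end{lem}

\begin{proof}
The support property is clear. Since $\beta$ is even, we have $2F(s)=F_0(s+3)+F_0(s-3)$, where
\begin{align*}
F_0(s)=-\int\beta'(t)\beta(t-s)\,dt=\int_0^1|\beta'(t)|\big(\beta(t-s)-\beta(t+s)\big)dt .
\end{align*}
The function $F_0$ is odd and is supported in $[-2,2]$. It is positive on $(0,2)$, because $\beta$ is strictly decreasing on $[0,1]$. Also $F_0'(0)=\int(\beta')^2dt>0$. This proves $(a)$.

Let $3/2\leq|s|\leq2$. Then $\beta(t-s)\neq0$ implies that $|t|\geq1/2$ and that $t$ has the sign of $s$. In particular $|F_0(s)|=\int|\beta'(t)|\beta(t-s)dt$. For $|t|\geq1/2$, the formula for $\beta$ gives $|\beta'|+|\beta''|+|\beta'''|\leq C|\beta'|^{2/3}$. Hence, at the points $s\pm3$, H\"older's inequality yields
\begin{align*}
|F'|+|F''|+|G|\leq C\int_{-1}^1|\beta'(t)\beta(t-s)|^{2/3}dt\leq C|F_0(s)|^{2/3}.
\end{align*}
This proves $(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
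Fix $l$, and let $L$ be as in Lemma \ref{kernel}. The functions whose Fourier transforms have bounded support are dense in $H^3(\R)$, so they form a core for $L^{\mathrm{cl}}$. On this core, let $L_+$ and $L_-$ be the compressions of $L^{\mathrm{cl}}$ to the frequencies $\w>m$ and $\w<-m$.

Unless $\w$ and $\w'$ lie in the same one of these two half-lines, we have $|\w|+|\w'|\leq|\tau|+2m$, and then \eqref{Lker} is $O(\jap{\tau}^{-2})$. By Schur's test, $L$ differs from $L_+\oplus0\oplus L_-$ by a bounded symmetric operator. Complex conjugation in $L^2(\R,ds)$ transforms $L_+$ into $-L_-$. Being antilinear, it maps $\Ker(L_+^*\mp i)$ onto $\Ker(L_-^*\mp i)$. Hence $n_\pm(L)=2n_\pm(L_+)$.

By Lemma \ref{kernel} and Schur's test, $h_l-L_+$ is also bounded. So Proposition \ref{ode} and Lemma \ref{check} give $n_+(h_l)=0$ and $n_-(h_l)\geq1$. The deficiency spaces of $h$ are the orthogonal sums over $(l,\mu)$ of those of $h_l$. Thus $n_+(h)=0$ and $n_-(h)=\infty$, and Proposition \ref{fock} finishes the proof.
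\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section we suppose Assumption \ref{assb}, and $Q$ has order at most two. We denote by $\Psi^s$ the properly supported pseudodifferential operators on $M$ with symbols in $S^s=S^s_{1,0}$. We fix a quantization $\Op$ with $\Op(1)=I$ whose kernels are supported in a fixed proper neighborhood of the diagonal. All symbol estimates are locally uniform in $x$.

\subsection{A regularization along the null flow}

There is no conserved energy on a general spacetime, so $Y_\e$ is not available. We replace it by a mollifier whose symbol is constant along null bicharacteristics. This gives a variant of Friedrichs' lemma \cite{Fr}.

\begin{lem}\label{real}
Let $w\in H^{1/2}_\loc(M)$ and $v_0,v_1\in H^{-1/2}_\comp(M)$ satisfy
\begin{align*}
Pw=0,\quad Qw=v_0+Pv_1 .
\end{align*}
Then $(w,v_0)$ is real.
\end{lem}

\begin{proof}
Let $p$ be the principal symbol of $P$. Fix a smooth spacelike Cauchy surface $\Sigma$ and a Riemannian metric on $M$. Every null bicharacteristic passes over $\Sigma$ exactly once, and it does so transversally. For a nonzero null covector, let $\lambda$ be the length of the covector over $\Sigma$ on the same bicharacteristic. This is a smooth positive function on the hypersurface $\{p=0\}\subset T^*M\setminus0$, homogeneous of degree one. Extend it to $T^*M\setminus0$ with the same properties. On $\{p=0\}$ we have $H_p\lambda=0$ and $dp\neq0$. Hence $H_p\lambda=bp$, with $b$ smooth and homogeneous of degree zero.

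For $0<\e\leq1$, set
\begin{align*}
X_\e=\frac12\big(\Op(\chi(\e\lambda))+\Op(\chi(\e\lambda))^*\big),\quad c_\e=\e\chi'(\e\lambda)b .
\end{align*}
For each $\e$, the operators $X_\e$ and $\Op(c_\e)$ are smoothing. The families $\chi(\e\lambda)$ and $c_\e$ are bounded in $S^0$ and $S^{-1}$ respectively, and $H_p\chi(\e\lambda)=c_\e p$. By the symbol calculus,
\begin{align*}
R_\e:=[P,X_\e]+iP\Op(c_\e)\ \text{ is bounded in }\Psi^0,\qquad [X_\e,Q]\ \text{ is bounded in }\Psi^1 .
\end{align*}
For $g\in C_c^\infty(M)$, we have $X_\e g\to g$ and $\Op(c_\e)g\to0$ in $C_c^\infty(M)$. By density and the uniform bounds, it follows that
\begin{align*}
X_\e v_0\to v_0,\quad R_\e v_1\to0,\quad[X_\e,Q]w\to0\quad\text{in }H^{-1/2}_\comp(M).
\end{align*}
Since $Pw=0$, we have $(w,PX_\e v_1)=(w,P\Op(c_\e)v_1)=0$. Therefore
\begin{align*}
(w,X_\e Qw)=(w,X_\e v_0)-(w,R_\e v_1)\to(w,v_0).
\end{align*}
On the other hand, $2i\Im(w,X_\e Qw)=(w,[X_\e,Q]w)\to0$.
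\end{proof}

\subsection{Absence of complex eigenvalues}

We use two standard facts. First, $E_\pm$ is continuous from $H^s_\comp$ to $H^{s+1}_\loc$ for all $s\in\R$ \cite[Theorem 6.5.3]{DH}. Second, by the wave front condition, $\Lambda$ and $\bar\Lambda$ extend to compactly supported distributions $v$, and
\begin{align}\label{wf}
\WF(\Lambda v)\subset\cN,\qquad\bar\Lambda v\in C^\infty(M)\ \text{ if }\WF(v)\subset\cN .
\end{align}

\begin{lem}\label{Kbound}
$K$ extends continuously to $H^{-1/2}_\comp(M)$, and $K^*$ maps $\cH$ into $H^{1/2}_\loc(M)$.
\end{lem}

\begin{proof}
Take $B\in\Psi^0$ which is microlocally equal to $I$ near $\cN$ and to $0$ near $-\cN$. Then $\Lambda(I-B)$ and $\bar\Lambda B$ have smooth kernels. So $\Lambda=\pm iEB$ modulo an operator with a smooth kernel, and $\Lambda$ is continuous from $H^{-1/2}_\comp$ to $H^{1/2}_\loc$. Since $\|Kg\|^2=(g,\Lambda g)$, the first assertion follows. The second is its dual.
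\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{fock}, it suffices to show that $h^*u=zu$ with $\Im z\neq0$ implies $u=0$. Put $w=K^*u\in H^{1/2}_\loc$ and $v=Qw\in H^{-3/2}_\comp$. Since $KP=0$, we have $Pw=0$. For $g\in C_c^\infty(M)$,
\begin{align*}
(g,\Lambda v)=(Q\Lambda g,w)=(hKg,u)=(Kg,zu)=(g,zw).
\end{align*}
Thus $\Lambda v=zw$. By \eqref{wf}, $\WF(v)\subset\WF(w)\subset\cN$, so $\bar\Lambda v$ is smooth. It follows that
\begin{align}\label{gain}
\pm iEv=zw-\bar\Lambda v\in H^{1/2}_\loc .
\end{align}
This is one derivative better than the mapping property of $E$ gives.

Take $\vartheta\in C^\infty(M)$ which equals $0$ in the past of one Cauchy surface and $1$ in the future of a later one. Set
\begin{align*}
v_0=[P,\vartheta]Ev,\quad v_1=(1-\vartheta)E_+v+\vartheta E_-v=E_+v-\vartheta Ev .
\end{align*}
Both have compact support by global hyperbolicity, and $v=v_0+Pv_1$. We have $v_1\in H^{-1/2}$ by the mapping property of $E_\pm$, and $v_0\in H^{-1/2}$ by \eqref{gain}.

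Since $\Lambda P=0$, we get $K^*Kv_0=\Lambda v_0=\Lambda v=zK^*u$. The map $K^*$ is injective because $\Ran K$ is dense, so $Kv_0=zu$. Hence
\begin{align*}
z\|u\|^2=(u,Kv_0)=(w,v_0).
\end{align*}
The right hand side is real by Lemma \ref{real}, and so $u=0$.
\end{proof}

\appendix

\section{Deficiency indices in Fock space}\label{app}

Here we prove Proposition \ref{fock}. The last step is the summation argument behind Carleman's criterion for Jacobi matrices. Write $T=T_Q$.

Let $u\in D(h^*)$, regarded as a one-particle vector. By \eqref{Tdef}, $u\in D(T^*)$ and $T^*u=h^*u+Zu$. Since $Zu$ has three particles, $\fb_T(u)=\fb_h(u)$. Lemma \ref{form} now gives $n_\pm(T)\geq n_\pm(h)$.

For the second assertion it suffices to treat $n_+$, since we may replace $Q$ by $-Q$. Suppose $n_+(h)=0$. Then $1-ih^{\mathrm{cl}}$ is surjective. By the Lumer--Phillips theorem, $ih^{\mathrm{cl}}$ generates a semigroup of isometries $U(s)$, $s\geq0$.

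Let $h_n$ be the restriction of $\mathrm{d}\Gamma(h)$ to the $n$-particle vectors in $\cD$. The $n$-th algebraic symmetric tensor power of $D(h^{\mathrm{cl}})$ is dense in the $n$-particle space, is invariant under $U(s)^{\otimes n}$, and lies in the domain of the generator of this semigroup. It is therefore a core for that generator \cite[Theorem X.49]{RS}. Approximating each factor in the graph norm by elements of $\Ran K$, we see that the generator is $ih_n^{\mathrm{cl}}$. Thus $n_+(h_n)=0$, and $\fb_{h_n}\leq0$ by Lemma \ref{form}.

Now let $T^*\Psi=i\Psi$. Denote the $n$-particle component of $\Psi$ by $\Psi_n$, with $\Psi_n=0$ for $n<0$. Testing against $n$-particle vectors in $\cD$, we find that $\Psi_n\in D(h_n^*)$ and
\begin{align*}
h_n^*\Psi_n=i\Psi_n-Z\Psi_{n-2}-Z^*\Psi_{n+2}.
\end{align*}
Set $j_n=\Im(\Psi_{n+2},Z\Psi_n)$. The inequality $\fb_{h_n}(\Psi_n)\leq0$ reads $\|\Psi_n\|^2\leq j_{n-2}-j_n$. Summation gives
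\begin{align}\label{sum}
\sum_{n=0}^N\|\Psi_n\|^2\leq|j_N|+|j_{N-1}| .
\end{align}
Since $|j_n|\leq(n+2)\|\kappa\|\|\Psi_n\|\|\Psi_{n+2}\|$, the series $\sum_N(|j_N|+|j_{N-1}|)/(N+2)$ converges. So the right hand side of \eqref{sum} tends to $0$ along a subsequence. Hence $\Psi=0$, that is, $n_+(T)=0$. \qed

\end{document}
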